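# The commitment capacity of arbitrary multiple-access channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several bidders commit to their bids through a discrete memoryless multiple-access channel (MAC) and noiseless links to a verifier. Chou and Bloch studied this problem for non-redundant channels. We remove that hypothesis. For every finite MAC we give single-letter formulas for the two-bidder capacity region, and, for any number of bidders, for the sum capacity, the capacity region without feedback, and the capacity region under collusion. We treat both passive and active cheating, and prove exponential strong converses. We also show that the region stated by Chou and Bloch for non-colluding bidders is too small: it needs convexification for two bidders, and for three bidders feedback can beat its convex hull by an unbounded factor. We give the exact region in their model in multi-letter form, and determine the directions in which the single-letter formula is valid for all channels.

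## 1. Previous results

Logarithms are to base 2, $d$ is total variation distance, $[L]=\{1,\dots,L\}$, and $R_T=\sum_{\ell\in T}R_\ell$. For a finite MAC $W(y|x_1,\dots,x_L)$ and a law $p$ on $\mathcal X=\prod_\ell\mathcal X_\ell$, put
$$\mathcal P(p)=\{R\in\mathbb R_+^L:\ R_T\le H_p(X_T|Y)\text{ for all }T\subseteq[L]\}.$$
A channel is *non-redundant* if none of its rows $W(\cdot|x)$, $x\in\mathcal X$, is a convex combination of the others.

For one bidder, Winter, Nascimento and Imai [2] showed that the commitment capacity is $\max_pH(X|Y)$ once redundant inputs are deleted. Hayashi and Warsi [3] gave a detailed converse. For two-party commitment from i.i.d. correlated sources, the capacity [4, 5] and a strong converse [6] are known. Recent work on quantum and Gaussian channels [12, 13] also concerns one bidder.

To our knowledge, the best results for several bidders are those of Chou and Bloch [1]. They assume that $W$ is non-redundant and state the following.

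* **Colluding bidders** [1, Theorem 1]. The region $\bigcup_p\mathcal P(p)$ is achievable, and the sum capacity is $\max_pH(X_{[L]}|Y)$. The capacity region is left open.
* **Non-colluding bidders** [1, Theorem 2]. The capacity region is the union of $\mathcal P(p)$ over product laws $p$.

The converses in [1–3] are weak converses. Non-redundancy is a serious restriction for a MAC, since it excludes every channel whose output depends only on the sum of binary inputs. It cannot be arranged by deleting rows, because independent bidders need a product alphabet. Moreover, the converse of [1, Theorem 2] uses the time-averaged input law, which need not be a product. Theorem 3 below shows that the stated region is incorrect. We use no result of [1] in our proofs.

## 2. Model and new results

### Protocols

Bidder $\ell$ holds $\Omega_\ell=(A_\ell,S_\ell)$, consisting of a uniform bid $A_\ell\in\mathcal A_\ell$ and private coins. The verifier also has coins. All bids and coins are independent.

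The commit phase consists of $n$ channel uses, interleaved on a fixed schedule with messages on noiseless two-way links between each bidder and the verifier. Let $M_\ell$ be the transcript of link $\ell$. As in the formal model of [1], bidder $\ell$ sees only $\Omega_\ell$ and its own link. The verifier's view $V$ consists of its coins, $Y^n$, and all transcripts. Coins and messages range over finite sets of unrestricted size.

To open, bidder $\ell$ sends $\Omega_\ell$, and the verifier applies a test $\beta_\ell(V,\Omega_\ell)$. The protocol has rate $R$ if $|\mathcal A_\ell|\ge2^{nR_\ell}$ for all $\ell$. It is *feedback-free* if no messages are sent between the first and last channel uses.

A protocol is *$(\epsilon,\delta,\sigma)$-secure* if the following hold after an honest commit phase.

* **Correctness.** With probability at least $1-\epsilon$, all honest openings are accepted.
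* **Binding.** For each $\ell$ and each second opening computed, possibly at random, from $(\Omega_\ell,M_\ell)$, the probability that both openings are accepted and contain different bids is at most $\delta$.
* **Concealment.** $d(P_{AV},P_A\times P_V)\le\sigma$, where $A=(A_1,\dots,A_L)$.

We consider two models.

**The passive model** ($\mathrm p$) is that of [1, Definition 2]. The verifier is *split* into $L$ agents with independent coins. Agent $\ell$ sees only the channel outputs, its own coins and link $\ell$, and it performs $\beta_\ell$. The second opening may depend on the bidder's view, as in [2] and as the converse in [1] requires. Chou and Bloch ask for $I(A;V)\to0$, and for correctness and binding at each fixed bid. These requirements imply ours, and our protocols meet them.

**The active model** ($\mathrm a$) extends the definition in [2]. The verifier need not be split, but any one party may deviate arbitrarily. Concealment must hold for every verifier strategy. For every strategy of bidder $\ell$ in both phases, with the other parties honest, the probability of producing two accepted openings with different bids must be at most $\delta$.

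For $*\in\{\mathrm p,\mathrm a\}$, the capacity region $\mathcal C_*(W)$ is the closure of the set of rates attainable with $\epsilon,\delta,\sigma\to0$.

### Results

The *slice* of a symbol $x\in\mathcal X_\ell$ is the array $(W(y|x,x_{-\ell}))_{y,x_{-\ell}}$. Define two restrictions of $W$:

* In $W_{\mathrm p}$, each bidder keeps one symbol for each of its distinct slices.
* In $W_{\mathrm a}$, each bidder keeps one symbol for each extreme point of the convex hull of its slices.

If $W$ is non-redundant, then $W_{\mathrm p}=W_{\mathrm a}=W$. Put
$$\mathcal R(W)=\operatorname{conv}\bigcup_{p\text{ product}}\mathcal P(p),\qquad h_W(\lambda)=\max_{R\in\mathcal R(W)}\lambda\cdot R.$$
Call $\lambda\in\mathbb R_+^L$ *nearly constant* if at most one coordinate is smaller than $\max_\ell\lambda_\ell$.

**Theorem 1.** Let $W$ be any finite MAC and let $*\in\{\mathrm p,\mathrm a\}$.

(a) The capacity region of feedback-free protocols is $\mathcal R(W_*)$.

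(b) For every nearly constant $\lambda$, we have $\max_{R\in\mathcal C_*(W)}\lambda\cdot R=h_{W_*}(\lambda)$. In particular,
$$\mathcal C_*(W)=\mathcal R(W_*)\qquad\text{for }L\le2,$$
and for every $L$ the sum capacity is the maximum of $H(X_{[L]}|Y)$ over product inputs to $W_*$.

(c) Suppose that $\lambda\cdot R>h_{W_*}(\lambda)$ for some nearly constant $\lambda$. Then there is $c>0$ such that, for all $n$, every $(\epsilon,\delta,\sigma)$-secure protocol of rate $R$ in model $*$ satisfies
$$(1-\epsilon)^2\le L\delta+\sigma+2^{1-cn}.$$
The same holds for feedback-free protocols at every rate $R\notin\mathcal R(W_*)$.

An *experiment* of length $k$ is a commit phase with $k$ channel uses, a split verifier and no bids.

**Theorem 2.** For every $W$ and $L$, the region $\mathcal C_{\mathrm p}(W)$ is the closure of the set of $R\ge0$ for which some experiment over $W_{\mathrm p}$, of some length $k$, satisfies $kR_T\le H(X_T^k|V)$ for all $T$.

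**Theorem 3.**

(a) There is a non-redundant two-bidder MAC whose capacity region, in both models, strictly contains $\bigcup_{p\text{ product}}\mathcal P(p)$.

(b) If $\lambda\in\mathbb R_+^L$ is not nearly constant, there is a non-redundant MAC with $\max_{R\in\mathcal C_{\mathrm p}(W)}\lambda\cdot R>h_W(\lambda)$. For $\lambda=(1,0,0)$, the left side can be arbitrarily large while the right side is at most 1.

Thus, in the model of [1], the single-letter formula is valid for all channels in direction $\lambda$ if and only if $\lambda$ is nearly constant.

The question left open in [1, Theorem 1] has a simple answer.

**Corollary 4.** For every finite MAC, the capacity region for colluding bidders is
$$\{R\ge0:\ R_{[L]}\le\max_pH_p(X_{[L]}|Y)\},$$
with an exponential strong converse. Here $p$ ranges over laws on a set containing one input tuple for each distinct row of $W$ (passive model), or for each distinct extreme row (active model). For non-redundant $W$, it ranges over all laws.

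*Proof.* Colluding bidders [1, Definition 1] share their bids, coins and messages, and they open together. They form a single bidder with alphabet $\mathcal X$ and a bid of rate $R_{[L]}$. Apply Theorem 1 with one bidder. ∎

## 3. Reductions

**Lemma 5.** Each bidder's slices are distinct in $W_{\mathrm p}$, and are distinct extreme points of their convex hull in $W_{\mathrm a}$. In model $*$, protocols for $W$ and for $W_*$ can be converted into each other, preserving length, rate, errors and absence of feedback.

*Proof.* Write the slice of each $x\in\mathcal X_\ell$ as a mixture of retained slices, with weights $K_\ell(\cdot|x)$. For $*=\mathrm p$, take $K_\ell$ deterministic. Replacing the input $x$ by a fresh sample from $K_\ell(\cdot|x)$ does not change the output law, whatever the other bidders send.

Apply this replacement to all bidders other than $\ell$. It shows that the retained slices of bidder $\ell$ in $W$ are the images of its slices in $W_*$ under a single linear map. Any equality or convex relation between the latter would therefore hold between the former. This proves the first claim.

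Given a protocol for $W$, let every bidder make the replacement, and let the tests ignore the extra coins. The joint law of the original variables is unchanged. An active attack on the new protocol is also an attack on the old one, with the same success probability. The same holds for passive attacks when $*=\mathrm p$, because there are no extra coins.

Conversely, a protocol for $W_*$ can be run over $W$. A cheater who uses deleted symbols can be simulated using $K_\ell$. ∎

**In Sections 4–6 we therefore assume $W=W_*$.**

Given $\lambda\ge0$, order the bidders so that $\lambda_1\ge\dots\ge\lambda_L$, and put $\mu_k=\lambda_k-\lambda_{k+1}$, with $\lambda_{L+1}=0$. Then
$$\lambda\cdot R=\sum_k\mu_kR_{[k]},\qquad h_W(\lambda)=\max_{p\text{ product}}\sum_k\mu_kH_p(X_{[k]}|Y).\tag{1}$$
The second identity holds because the point $R_k=H_p(X_k|Y,X_{[k-1]})$ belongs to $\mathcal P(p)$ and makes the constraint for every $[k]$ tight.

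The set $\mathcal R(W)$ is compact, convex and downward closed in $\mathbb R_+^L$. Hence a point $R\ge0$ lies outside it exactly when $\lambda\cdot R>h_W(\lambda)$ for some $\lambda\ge0$.

## 4. Achievability

We combine a minimum-distance check, a typicality test and privacy amplification, as in [2, 5]. The new difficulty is that bidder $\ell$ is tested through the marginal channel $X_\ell\to Y$. This channel may be redundant, or even useless. A small perturbation of the other bidders' input laws will make its rows distinct. Distinct rows suffice when the type of the true input is known, and against active cheaters we enforce that type by an audit.

### 4.1 Two lemmas

Let $p$ have full support on a finite set $\mathcal U$, and let $\Gamma$ be a channel from $\mathcal U$ to a finite set, with rows $\Gamma_u$. Say that $\hat u^m$ *passes the $\eta$-test* against $z^m$ if their joint type is within distance $\eta$ of $p(u)\Gamma_u(z)$.

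**Lemma 6.** For each $\rho>0$ and all sufficiently small $\eta>0$, the following holds. Let $u^m,\hat u^m$ be fixed sequences. Suppose that they differ in more than $\rho m$ places, or that the type of $u^m$ is farther than $\rho$ from $p$. Suppose also that either

1. the rows of $\Gamma$ are distinct extreme points of their convex hull; or
2. the rows are distinct, and the type of $u^m$ is within $\eta$ of $p$.

If $Z_i\sim\Gamma_{u_i}$ independently, then the probability that $\hat u^m$ passes the $\eta$-test against $Z^m$ is exponentially small in $m$, uniformly in the two sequences.

*Proof.* Let $\Delta(u,\hat u)=p(u)\mathbf 1\{u=\hat u\}$. For a law $\tau$ on $\mathcal U^2$, put
$$\Phi(\tau)(\hat u,z)=\sum_u\tau(u,\hat u)\Gamma_u(z).$$
Suppose $\Phi(\tau)=\Phi(\Delta)$, and let $(U,\hat U)\sim\tau$. Then $\hat U\sim p$ and $\mathbb E[\Gamma_U|\hat U]=\Gamma_{\hat U}$. In case 1 this forces $U=\hat U$. If the rows are merely distinct but $U\sim p$, then
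$$\mathbb E\|\Gamma_U-\Gamma_{\hat U}\|_2^2=\mathbb E\|\Gamma_U\|_2^2-\mathbb E\|\Gamma_{\hat U}\|_2^2=0,$$
so again $U=\hat U$. In both cases $\tau=\Delta$.

By compactness, for all small $\eta$ we have $d(\Phi(\tau),\Phi(\Delta))\ge2\eta$ whenever $d(\tau,\Delta)\ge\rho$ and, in case 2, the first marginal of $\tau$ is within $\eta$ of $p$. The joint type $\tau$ of $(u^m,\hat u^m)$ meets these conditions. The joint type of $(\hat u^m,Z^m)$ has mean $\Phi(\tau)$, so passing the test requires a deviation of at least $\eta$ from the mean. Hoeffding's inequality finishes the proof. ∎

The next lemma is the distributed leftover hash lemma [9] with added leakage.

**Lemma 7.** Let $U_1,\dots,U_L,Z,\Lambda$ be finite random variables, where $\Lambda$ takes at most $N$ values. Let $F_\ell$ be two-universal hash functions to $r_\ell$ bits, independent of each other and of these variables. Given reals $b_T$, let $B$ be the event that $P(U_T|Z)>2^{-b_T}$ for some nonempty $T$. Put $K=(F_\ell(U_\ell))_\ell$ and $\Sigma=\sum_{T\ne\emptyset}2^{r_T-b_T}$. Then
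$$d(P_{KFZ\Lambda},\mathrm{Unif}\times P_{FZ\Lambda})\le P(B)+\tfrac12\sqrt{N\Sigma}.$$

*Proof.* Fix $z$ and a value $j$ of $\Lambda$. Let $w(u)=P(u,j|z)\mathbf 1\{(u,z)\notin B\}$, let $m_j$ be its total mass, and let $Fw$ be its image under hashing. Write $r=r_{[L]}$.

Two tuples that agree exactly on $T$ collide with probability at most $2^{r_T-r}$. If $w(u)>0$ and $T\neq\emptyset$, the tuples agreeing with $u$ on $T$ have $w$-mass at most $2^{-b_T}$. Thus
$$\mathbb E\|Fw\|_2^2\le2^{-r}(m_j^2+m_j\Sigma).$$
By Cauchy–Schwarz, $\mathbb E\|Fw-m_j\mathrm{Unif}\|_1\le\sqrt{m_j\Sigma}$. Sum over $j$, using $\sum_j\sqrt{m_j}\le\sqrt N$, and average over $z$. The removed mass contributes at most $P(B)$ to the distance. ∎

### 4.2 The basic protocol

**Proposition 8.** Suppose an experiment gives bidder $\ell$ a variable $U_\ell$, gives agent $\ell$ the view $Z_\ell$, and gives the verifier the total view $Z$. Assume that for each $\ell$:

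* (A) the laws $P_{Z_\ell|U_\ell=u}$ are distinct as $u$ ranges over the support $\mathcal U_\ell$ of $U_\ell$;
* (B) given $U_\ell$, the view of bidder $\ell$ is independent of $Z_\ell$.

Suppose that $R_T<H(U_T|Z)$ for every nonempty $T\subseteq\{\ell:R_\ell>0\}$. Then $m$ independent repetitions allow each bidder $\ell$ to commit to $\lceil mR_\ell\rceil$ bits in the passive model, with exponentially small errors.

*Proof.* Bidders of rate zero only take part in the experiments. For the others, choose $\xi>0$ so that all the strict inequalities have slack at least $3\xi$.

For $0<\rho<1/4$, colour $\mathcal U_\ell^m$ greedily so that distinct sequences within Hamming distance $2\rho m$ have different colours. The number of colours is at most the size of a Hamming ball, hence at most $2^{m(h_2(2\rho)+2\rho\log|\mathcal U_\ell|)}$, where $h_2$ is binary entropy. Take $\rho$ so small that there are at most $2^{m\xi/2}$ tuples of colours. Choose $\eta$ from Lemma 6, case 2, for all the laws $P_{U_\ell}$ and channels $P_{Z_\ell|U_\ell}$.

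*Commit.* After the experiments, bidder $\ell$ sends the colour of $U_\ell^m$, a two-universal hash function $F_\ell$ to $\lceil mR_\ell\rceil$ bits, and the string $A_\ell\oplus F_\ell(U_\ell^m)$.

*Open.* An opening, together with $M_\ell$, specifies a bid $\hat a$ and a sequence $\hat u^m$. Agent $\ell$ accepts if $\hat u^m\in\mathcal U_\ell^m$ has the announced colour, $\hat u^m$ passes the $\eta$-test against $Z_\ell^m$, and $\hat a\oplus F_\ell(\hat u^m)$ equals the announced string.

*Correctness* follows from Hoeffding's inequality.

*Binding.* Two accepted openings with different bids specify different sequences of the same colour. One of them therefore differs from $U_\ell^m$ in more than $\rho m$ places. Condition on the bidder's view and on the coins of its attack. This fixes all three sequences. By (B), the variables $Z_{\ell,i}$ remain independent, with laws $P_{Z_\ell|U_\ell=U_{\ell,i}}$. The type of $U_\ell^m$ is within $\eta$ of $P_{U_\ell}$ except with exponentially small probability. Now apply Lemma 6, case 2.

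*Concealment.* Apply Lemma 7 to the bidders of positive rate, with side information $Z^m$, with the colours as $\Lambda$, and with $b_T=m(H(U_T|Z)-\xi)$. Hoeffding's inequality makes $P(B)$ exponentially small, and $\Sigma=O(2^{-2m\xi})$. Hence, for every fixed bid tuple, the verifier's view is exponentially close to a law that does not depend on the bids. Since the bids have $O(m)$ bits, continuity of conditional entropy also gives $I(A;V)\to0$. ∎

### 4.3 Achievability of $\mathcal R(W)$

Take as the experiment one channel use with a product law $p$, with $U_\ell=X_\ell$ and $Z_\ell=Z=Y$. Condition (B) is clear. For distinct $x,x'\in\mathcal X_\ell$, consider the polynomials in $p$
$$\sum_{x_{-\ell}}\prod_{j\ne\ell}p_j(x_j)\,\bigl[W(y|x,x_{-\ell})-W(y|x',x_{-\ell})\bigr],\qquad y\in\mathcal Y.$$
Since the slices are distinct, one of these is nonzero at a vertex of the product of simplices. It is therefore nonzero on a dense open subset. Thus (A) holds for a dense set of full-support product laws.

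Given $R\in\mathcal P(p)$, slightly decrease its positive coordinates. The inequalities required by Proposition 8 become strict, and they survive a small perturbation of $p$. So $\mathcal P(p)$ is achievable without feedback in the passive model.

**The active model.** Use the same protocol with a perturbed full-support $p$, and insert an audit immediately after the $n$ channel uses. The verifier chooses a uniformly random set $J\subseteq[n]$ of size $\lceil\rho n\rceil$ and sends it to all bidders. Every bidder reports its inputs on $J$. The test for each bidder of positive rate now also requires the joint type of the reports and outputs on $J$ to be within $\eta'$ of $pW$.

To choose $\eta'$, consider the channels
$$\bar\Gamma_\ell(x_{-\ell},y|x)=p_{-\ell}(x_{-\ell})\,W(y|x,x_{-\ell}).$$
Their rows are obtained from the slices by an invertible rescaling of coordinates, so they are distinct extreme points. Take $\eta'$ from Lemma 6, case 1, for these channels, with $\eta/2$ in place of $\rho$. Honest bidders fail the audit with exponentially small probability.

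Suppose bidder $\ell$ cheats. We may assume it is deterministic. Its input $x^n$ is then fixed, and its messages and openings are functions of $J$. Given $J$, the pairs $(X_{-\ell,i},Y_i)$ are independent with laws $\bar\Gamma_\ell(\cdot|x_i)$.

* If the type of $x^n$ is within $\eta$ of $p_\ell$, the binding argument of Proposition 8 applies. That argument did not use the randomness of $F_\ell$.
* Otherwise, by Hoeffding's inequality for sampling without replacement, the type of $x_J$ is farther than $\eta/2$ from $p_\ell$ except with exponentially small probability. By Lemma 6, case 1, any report then passes the audit with exponentially small probability.

A cheating verifier can only choose the audit sets, possibly different for different bidders, as functions of $Y^n$ and its coins. A malformed request is read as a fixed set of the right size. These choices precede the announcement of the hash functions. In Lemma 7, add the verifier's coins to the side information and the reports to $\Lambda$. For small enough $\rho$ and large $n$ we have $N\le2^{n\xi}$, so the concealment proof still applies.

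**Time sharing.** In either model, run finitely many independent instances on separate parts of the bids, with all channel uses first. An adversary attacking one instance can simulate the others. Correctness and binding follow by a union bound, and concealment follows by changing one part of the bid tuple at a time. This achieves $\mathcal R(W)$ without feedback. ∎

## 5. The strong converse

This section uses only security after an honest commit phase, and it allows an unsplit verifier. It therefore covers both models.

Write $\mathbf X_i=(X_{1,i},\dots,X_{L,i})$. Let $V_i$ be the verifier's view just before use $i$, let $V_{n+1}=V$, and put $G_i=(V_i,\mathbf X^{i-1})$.

**Lemma 9.** Given $G_i$, the variables $\Omega_1,\dots,\Omega_L$ are independent. The conditional law of $\Omega_\ell$ depends only on $X_\ell^{i-1}$ and the current transcript of link $\ell$.

*Proof.* The probability of $(\omega_1,\dots,\omega_L,g)$ is a function of $g$ alone times $\prod_\ell P(\omega_\ell)\chi_\ell$. Here $\chi_\ell$ is the indicator that $\omega_\ell$ produces bidder $\ell$'s recorded inputs and messages in response to the recorded messages on its link. ∎

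The next lemma is a multi-bidder form of the observation in [2, 3] that the inputs and the transcript determine the bid.

**Lemma 10.** There are functions $\hat A_\ell$ of $(X_\ell^n,M_\ell)$ such that
$$P(\hat A_\ell=A_\ell\text{ for all }\ell)\ge(1-\epsilon)^2-L\delta.$$

*Proof.* Let each bidder independently draw $\Omega'_\ell=(A'_\ell,S'_\ell)$ from the conditional law of $\Omega_\ell$ given $(X_\ell^n,M_\ell)$. By Lemma 9, the tuples $\Omega$ and $\Omega'$ are independent and identically distributed given $G_{n+1}$. By Jensen's inequality, both tuples pass all tests with probability at least $(1-\epsilon)^2$. Binding and a union bound give $P(A'=A)\ge(1-\epsilon)^2-L\delta$. Now fix the best value of the auxiliary sampling randomness. ∎

*Proof of Theorem 1(c).* Let $\gamma=(1-\epsilon)^2-L\delta-\sigma$. We may assume $\gamma>0$. Put $\kappa=\log(2/\gamma)$ and $t=\kappa/n$. Fix $\lambda\ge0$, ordered as in (1). Assume that $\lambda$ is nearly constant or that the protocol is feedback-free.

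**Step 1: change of measure.** We condition on a success event, following the method of [7]. Let $\mathcal A=\prod_\ell\mathcal A_\ell$, and let $B$ be the event $P(A|V)>2^\kappa/|\mathcal A|$. Under $P_A\times P_V$ it has probability at most $2^{-\kappa}=\gamma/2$. Hence $P(B)\le\sigma+\gamma/2$.

Let $E$ be the event that $B$ fails and all decoders of Lemma 10 are correct. Then $P(E)\ge2^{-\kappa}$. Put $\tilde P=P(\cdot|E)$, so that $D(\tilde P\|P)\le\kappa$. Tildes will denote quantities under $\tilde P$, and conditional divergences are averaged under $\tilde P$.

For all $(a,v)$ we have $\tilde P(a,v)\le2^{2\kappa}P(v)/|\mathcal A|$. Summing over the bids outside $T$ gives $\tilde P(a_T,v)\le2^{2\kappa-nR_T}P(v)$. Therefore
$$\tilde H(A_T|V)\ge nR_T-2\kappa+D(\tilde P_V\|P_V)\ge nR_T-2\kappa.$$
Under $\tilde P$, the bids $A_T$ are a function of $(X_T^n,V)$. Thus
$$nR_T\le\tilde H(X_T^n|V)+2\kappa.\tag{2}$$

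**Step 2: single-letterization.** We construct variables $Q_i$ and *product* input laws $q_i=q_i(\cdot|Q_i)$ such that
$$\tilde H(X_{[k]}^n|V)\le\sum_i\tilde H(X_{[k],i}|Y_i,Q_i)+n\sqrt t\log|\mathcal X|\quad\text{whenever }\mu_k>0,\tag{3}$$
$$\frac1n\sum_iD\bigl(\tilde P_{\mathbf X_iY_i|Q_i}\,\big\|\,q_iW\bigr)\le t+\sqrt t.\tag{4}$$
The same $Q_i$ must serve for every $k$ in (3).

*Nearly constant $\lambda$.* Only $\mu_{L-1}$ and $\mu_L$ can be positive. We condition on the past inputs of all bidders except the last:
$$Q_i=(V_i,X_{[L-1]}^{i-1}).$$
For $k\ge L-1$, the pair $(Y_i,Q_i)$ is a function of $(V,X_{[k]}^{i-1})$. So (3) follows from the chain rule.

By Lemma 9, $P_{\mathbf X_iY_i|G_i}=(\prod_\ell p_{\ell,i})W$, where the law $p_{\ell,i}$ depends only on $(V_i,X_\ell^{i-1})$. The first $L-1$ factors are functions of $Q_i$. Hence
$$q_i:=\tilde{\mathbb E}\Bigl[\prod_\ell p_{\ell,i}\Bigm|Q_i\Bigr]=\Bigl(\prod_{\ell<L}p_{\ell,i}\Bigr)\,\tilde{\mathbb E}[p_{L,i}|Q_i]$$
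is still a product law. Joint convexity and the chain rule for divergence give
$$\sum_iD(\tilde P_{\mathbf X_iY_i|Q_i}\|q_iW)\le\sum_iD(\tilde P_{\mathbf X_iY_i|G_i}\|P_{\mathbf X_iY_i|G_i})\le D(\tilde P\|P)\le nt.$$
This proves (4).

*Feedback-free protocols.* We use Dueck's wringing argument [8]. Define the total correlation
$$C(\mathbf X^n|Q)=\sum_\ell\tilde H(X_\ell^n|Q)-\tilde H(\mathbf X^n|Q),$$
and define $C(\mathbf X_i|Q)$ in the same way. This is the least conditional divergence from a law that is a product over bidders.

Under $P$, the sequences $X_\ell^n$ are independent given $V_1$, by Lemma 9. Thus $C(\mathbf X^n|V_1)\le nt$. Since conditioning reduces entropy,
$$C(\mathbf X^n|Q)\ge C(\mathbf X_i|Q)+C(\mathbf X^n|Q,\mathbf X_i).$$
Start with $Q=V_1$, and append $\mathbf X_i$ to $Q$ as long as some $i$ has $C(\mathbf X_i|Q)>\sqrt t$. The process stops after at most $n\sqrt t$ steps. Let every $Q_i$ be the final $Q$, and let $q_i$ be the product of the marginals of $\tilde P_{\mathbf X_i|Q}$. The appended variables have entropy at most $n\sqrt t\log|\mathcal X|$, which gives (3).

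Under $P$, the law of $Y_i$ given $(Y^{i-1},\mathbf X^n,V_1)$ is $W(\cdot|\mathbf X_i)$. Convexity and the chain rule give
$$\sum_iD(\tilde P_{Y_i|\mathbf X_iQ}\|W)\le\sum_iD(\tilde P_{Y_i|Y^{i-1}\mathbf X^nV_1}\|W)\le nt.$$
The $i$th divergence in (4) equals $C(\mathbf X_i|Q)+D(\tilde P_{Y_i|\mathbf X_iQ}\|W)$. This proves (4).

**Step 3: conclusion.** The functions $H(X_T|Y)$ are continuous on the compact set of laws on $\mathcal X\times\mathcal Y$. Let $\omega$ be a common concave, nondecreasing modulus of continuity in total variation, with $\omega(s)\to0$ as $s\to0$. Combining (1)–(4) with Pinsker's and Jensen's inequalities gives
$$\lambda\cdot R\le h_W(\lambda)+\lambda_1\Bigl[2t+\sqrt t\log|\mathcal X|+\omega\Bigl(\sqrt{t+\sqrt t}\Bigr)\Bigr].$$
The bracket tends to zero with $t$. If $\lambda\cdot R>h_W(\lambda)$, it follows that $t\ge c$ for some $c>0$ independent of $n$ and of the protocol. Equivalently, $\gamma\le2^{1-cn}$. In the feedback-free case every $\lambda\geq0$ is allowed, so this covers every $R\notin\mathcal R(W)$. ∎

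Parts (a) and (b) of Theorem 1 follow from (c) and Section 4. For the two-bidder statement, note that every $\lambda\in\mathbb R_+^2$ is nearly constant.

## 6. Proof of Theorem 2

**Converse.** For any protocol,
$$H(A_T)\le I(A_T;V)+H(A_T|X_T^n,V)+H(X_T^n|V).$$
If the errors vanish, the first two terms on the right are at most $o(1)H(A_T)+O(1)$. For the first, use concealment and continuity of conditional entropy. For the second, use Lemma 10 and Fano's inequality. Hence
$$(1-o(1))\,nR_T\le H(X_T^n|V)+O(1).$$
The commit phase becomes an experiment when the bids are regarded as coins. So $sR$ belongs to the stated set for every $0<s<1$.

**Achievability.** Given an experiment of length $k$, let $U_\ell=(X_\ell^k,M_\ell)$, let $Z_\ell$ be the view of agent $\ell$, and let $Z=V$. Then $H(U_T|Z)=H(X_T^k|V)$, and Lemma 9 gives condition (B) of Proposition 8. Condition (A) may fail, for instance if the agent tells the bidder every output. We restore it by two perturbations.

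* With probability $\alpha>0$, each agent privately enters *trap mode*, in which all its messages are independent and uniform.
* Each bidder privately draws an element of $\mathcal X_\ell^k\cup\{\text{none}\}$ from a law $\pi_\ell$. If it draws a sequence, it sends that sequence in place of its prescribed channel inputs.

The result is again an experiment, so (B) still holds. The entropies converge to their original values as $\alpha\to0$ and all $\pi_\ell(\text{none})\to1$. It therefore suffices to prove (A) for each $\alpha>0$ and a dense set of $\pi=(\pi_\ell)_\ell$.

Values of $U_\ell$ with different transcripts give laws of $Z_\ell$ with disjoint supports. So consider two values $(x,m)$ and $(x',m)$ in the support, with $x\ne x'$. Each has positive probability jointly with trap mode at agent $\ell$, because trap mode can produce any replies.

In trap mode, $U_\ell$ is a function of the coins of bidder $\ell$ and agent $\ell$. These two parties affect the others only through $X_\ell^k$. Given trap mode and $U_\ell=(x,m)$, the output $Y^k$ therefore has the law $N_\pi(\cdot|x)$ that arises when bidder $\ell$ sends the fixed sequence $x$.

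The entries of $N_\pi(\cdot|x)-N_\pi(\cdot|x')$ are polynomials in $\pi$. Choose $i$ with $x_i\ne x_i'$, and choose symbols for the other bidders at which the slices of $x_i$ and $x_i'$ differ. If $\pi$ makes the other bidders send these symbols with certainty, the two laws of $Y_i$ differ. So one of the polynomials is nonzero on a dense open set. There are finitely many triples $(\ell,x,x')$, so (A) holds for a dense set of $\pi$.

Apply Proposition 8 after slightly decreasing the positive rates, and divide by $k$. (The schedule in [1] has no messages before the first channel use. One idle use removes this difference.) ∎

## 7. Proof of Theorem 3

For a MAC $W$ and $0<\theta<1$, let $W^\theta$ output a special flag and all inputs with probability $\theta$, and otherwise behave as $W$. Every input tuple has an output that only it can produce, so $W^\theta$ is non-redundant. Passing to $W^\theta$ multiplies each $H_p(X_T|Y)$ by $1-\theta$.

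**(a)** We use a variant of the collision channel [10]. Both alphabets are $\{0,1,2\}$. If exactly one input is nonzero, $W$ outputs only the name of its sender. Otherwise it outputs both inputs.

For a product law, put $s_\ell=P(X_\ell\ne0)$. Over $W^\theta$,
$$H(X_1|Y)\le(1-\theta)s_1(1-s_2),\qquad H(X_2|Y)\le(1-\theta)s_2(1-s_1).$$
So every point of $\bigcup_{p\text{ product}}\mathcal P(p)$ satisfies $R_1R_2\le(1-\theta)^2/16$.

Letting one bidder send 0 while the other is uniform on $\{1,2\}$ gives the points $(1-\theta,0)$ and $(0,1-\theta)$. By Theorem 1, their midpoint lies in the capacity region. It has $R_1R_2=(1-\theta)^2/4$.

**(b)** After relabelling and scaling, assume that $\lambda_1=\max_\ell\lambda_\ell=1$ and $\nu:=\max(\lambda_2,\lambda_3)<1$. Give any further bidders one-letter alphabets. Let $X_1\in\mathbb Z_N$, and let $X_j=(B_j,C_j)\in\mathbb Z_N^2$ for $j=2,3$. Define $W$ by
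$$Y=\begin{cases}(X_1+B_2,\ C_2+C_3)&\text{if }B_2=B_3,\\ (X_1,X_2,X_3)&\text{otherwise.}\end{cases}$$

*Product inputs.* Let $s=P(B_2=B_3)$. If $s=0$, all equivocations vanish. Otherwise, put $w_b=P(B_2=b)P(B_3=b)/s$. Jensen's inequality and Cauchy–Schwarz give
$$H(w)\le2\log\sum_b\sqrt{w_b}\le\log(1/s).$$
The output shows whether $B_2=B_3$, and $(Y,B_2)$ determines $X_1$. Hence
$$H(X_1|Y)\le sH(w)\le s\log(1/s)\le1.$$
Since $(Y,X_1,C_2)$ determines all inputs, $H(X_{[3]}|Y)\le1+\log N$. Using $\lambda\cdot R\le(1-\nu)R_1+\nu R_{[3]}$, we obtain
$$h_{W^\theta}(\lambda)\le1+\nu\log N.\tag{5}$$

*Feedback.* Bidders 2 and 3 can use feedback to correlate their inputs, as in [11], while keeping the correlated values secret from the verifier. Over $W^\theta$, let all the symbols $X_{1,i},C_{2,i},C_{3,i}$ be independent and uniform. After use $i$, agent 3 sends $C_{2,i}+C_{3,i}$, from which bidder 3 computes $C_{2,i}$. Bidders 2 and 3 then both use
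$$B_{2,i+1}=B_{3,i+1}=C_{2,i},$$
starting with $B_{2,1}=B_{3,1}=0$.

Call $i\ge2$ *good* if neither use $i-1$ nor use $i$ is flagged. For a good $i$ and any $z\in\mathbb Z_N$, the map
$$(X_{1,i},\,C_{2,i-1},\,C_{3,i-1})\mapsto(X_{1,i}+z,\ C_{2,i-1}-z,\ C_{3,i-1}+z)$$
preserves probabilities and leaves the whole view $V$ unchanged. Given $V$, the symbols $X_{1,i}$ at good positions are therefore jointly uniform. Thus
$$H(X_1^k|V)\ge(k-1)(1-\theta)^2\log N.$$
By Theorem 2, the point $((1-\theta)^2\log N,0,\dots,0)$ lies in $\mathcal C_{\mathrm p}(W^\theta)$.

Choose $\theta$ with $(1-\theta)^2>\nu$. For large $N$, the weighted rate of this point exceeds (5). For $\lambda=(1,0,0)$, the bound (5) equals 1, while the achievable rate tends to infinity with $N$. ∎

## 8. Examples and scope

**Modular addition.** Let $Y=X_1+\dots+X_L$ in $\mathbb Z_N$, with $L\ge2$. This channel is redundant. Its slices are distinct 0–1 arrays, so $W_{\mathrm p}=W_{\mathrm a}=W$. In both models, with unrestricted feedback, the capacity region is
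$$\{R\ge0:\ R_\ell\le\log N\text{ for all }\ell,\quad R_{[L]}\le(L-1)\log N\}.$$
Indeed, this is $\mathcal P(p)$ for uniform $p$, and the converse follows from (2) and Theorem 1(b). By Corollary 4, colluding bidders have capacity zero.

**Parallel erasure channels.** For two independent binary erasure channels with erasure probability $1/2$, the colluding region of [1, Theorem 1] is the square $[0,1/2]^2$. The colluding capacity region is the larger triangle $R_1+R_2\le1$.

**The numerical example of [1].** That channel has one row $(1/4,3/4)$ and three rows $(1/2,1/2)$, so it is redundant. Its colluding sum capacity is at most one bit by Corollary 4, rather than the value above 1.96 reported there. For non-colluding bidders, $W_{\mathrm p}=W_{\mathrm a}=W$, so Theorem 1 justifies the sum-capacity formula used there.

**What remains open.** For three or more bidders with feedback, our description of the whole passive region is multi-letter. In the active model with feedback, we determine the region in general only in the nearly constant directions. Active security is against one deviating party, and a deviating bidder can cause the other openings to be rejected. We do not treat the broadcast model of [1].
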